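\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}[1]{\langle #1\rangle}

\title{\uppercase{Simple singularities of parallel hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all simple singularities of the parallel hypersurfaces of a regular hypersurface in $\R^{n+1}$, for every $n\ge2$ and with no genericity assumption. They are the stable fronts of types $A$, $D$, $E$ and two families of hypersurface sections of these fronts. We give necessary and sufficient conditions for them in terms of the initial hypersurface (Theorems~\ref{thm:list} and~\ref{thm:criteria}). For surfaces in $\R^3$, the exact type is expressed by differential geometric invariants (Theorem~\ref{thm:surface}).
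\end{abstract}

\section{Introduction}
Light emitted by a hypersurface reaches, after time $t$, the envelope of the spheres of radius $t$ centered on it. For a regular hypersurface $g:U\to\R^{n+1}$ with unit normal $\n$, this wave front is the parallel hypersurface
\[
g^t:U\to\R^{n+1},\qquad g^t=g+t\n .
\]
It is singular exactly where $1/t$ is a principal curvature. The spheres are described by the unfoldings
\[
\Phi(u,x,t')=-\tfrac12\bigl(\|x-g(u)\|^2-t'^2\bigr),\qquad \Phi^t(u,x)=\Phi(u,x,t).
\]

Porteous \cite{P} related the singularities of distance squared functions to ridges and umbilics. Arnol'd \cite{A} and Zakalyukin \cite{Z} classified the transitions in generic one parameter families of fronts, and Bruce \cite{B} studied them for parallels. For $n=2$, Fukui and Hasegawa \cite[Theorems 3.4 and 3.5]{FH} decided when $\Phi^t$ or $\Phi$ is $\K$-versal at ridges of order at most two and at elliptic and hyperbolic umbilics. They obtained geometric criteria for the cuspidal edge, swallowtail, cuspidal lips, cuspidal beaks, cuspidal butterfly and $D_4^\pm$ singularities of $g^t$. Their work has been extended to Lie sphere geometry \cite{PRST} and to singular initial surfaces \cite{H,T}. In higher dimensions there are criteria for stable $A_k$ fronts \cite{SUY} and for stable $D_4$ fronts in $\R^4$ \cite{S}.

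The singularities in \cite{FH} are those which occur for a generic surface. We ask instead for all singularities of $g^t$ near which no moduli occur, that is, for the simple ones. We allow any dimension, any order of the ridge and any multiplicity of the principal curvature. Theorem~\ref{thm:versal} extends the versality criteria of \cite{FH} to this setting. Theorem~\ref{thm:list} gives the complete list of simple singularities, and Theorem~\ref{thm:criteria} says when they occur.

For surfaces the answer is short (Theorem~\ref{thm:surface}). At a first order ridge point, $g^t$ is determined by the principal curvature along the ridge line. This gives an infinite series which starts with the swallowtail, lips and beaks. At a sub-parabolic second order ridge point on a non-singular ridge line there are exactly two types, separated by a cubic expression $\sigma$ in the derivatives of the principal curvature. Apart from these and the types in \cite{FH}, no singularity is simple.

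We treat a front as a section of a stable front, following Damon \cite{D2}; see \cite{MNO} for holomorphic frontals. Proposition~\ref{prop:I} is Arnol'd's equivariant Morse lemma \cite{A} with parameters. Parts of our list have counterparts in the theory of map germs. For $n=2$, the corank one normal forms are discriminants of simple germs $(\R^3,0)\to(\R^3,0)$ found by Marar and Tari \cite{MT}; see also \cite{GA} for two parameter degenerations of fronts in 3-space. Adding the variables $w$ in our normal forms is an augmentation, and the simplicity of augmentations of map germs is studied in \cite{BO}. To our knowledge, the complete list in all dimensions and the geometric criteria beyond the generic types are new.

\section{Preliminaries from differential geometry}
All maps are of class $C^\infty$, and $U$ is open in $\R^n$ with $n\ge2$. We write $\E$ for a ring of function germs and $\m$ for the maximal ideal of the local ring at hand.

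\subsection{Principal curvatures}
The shape operator $S$ is defined by $d\n=-dg\circ S$, so that
\begin{equation}\label{eq:dgt}
dg^t=dg\circ(1-tS).
\end{equation}
We set $\Delta=\det(1-tS)$. Throughout the paper we fix $p\in U$ and $t$ with $\Delta(p)=0$. The dimension of $\Pi=\ker(1-tS_p)$ is the multiplicity of the principal curvature $1/t$ at $p$.

\subsection{Ridge points}\label{sec:ridge}
Suppose that $\dim\Pi=1$. Near $p$ there is a smooth principal curvature $\kappa$ with $\kappa(p)=1/t$, and a corresponding unit principal vector field $\vv$. We set
\[
K_0=\kappa-\kappa(p),\qquad K_j=\vv^j\kappa\quad(j\ge1).
\]
We say that $p$ has {\it ridge order} $r$ if $K_0(p)=\dots=K_r(p)=0\ne K_{r+1}(p)$. Order $0$ means that $p$ is not a ridge point. For $0\le i<r$ we consider the following condition at $p$.
\begin{itemize}
\item[$(R_i)$] The $dK_j$ with $0\le j\le r$, $j\ne i$, are linearly independent, and $dK_i$ is a linear combination of the $dK_j$ with $j<i$.
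\end{itemize}
Under $(R_i)$ we define
\[
W_i=\{K_j=0\ \text{ for }0\le j\le r,\ j\ne i\},\qquad h_i=\frac{K_i|_{W_i}}{K_{r+1}(p)} .
\]
Then $W_i$ is a manifold of dimension $n-r$ near $p$, and $h_i$ has a critical point at $p$. For $r=1$, the manifold $W_0$ is the ridge.

When $n=2$ we write $\vv_1=\vv$, and $\vv_2$ for the other unit principal vector field. The point $p$ is {\it sub-parabolic} if $\vv_2\kappa(p)=0$. The ridge line $K_1=0$ is {\it non-singular} at $p$ if $dK_1(p)\neq0$.

\subsection{Umbilics}
Suppose that $\dim\Pi=2$. We take $p=0$ and write $g$ in Monge form:
\begin{equation}\label{eq:monge}
g(u)=(u,f(u)),\qquad f(u)=\tfrac12\sum k_iu_i^2+\tfrac16C(u,u,u)+\cdots,\qquad k_1=k_2=1/t .
\end{equation}
The symmetric trilinear form $C$ is the covariant derivative of the second fundamental form at $p$. If the binary cubic $C|_\Pi$ has distinct roots, we call $p$ a {\it hyperbolic} or {\it elliptic} (partial) umbilic, according as one or three of them are real. We define
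\[
\beta:T_pU\to\mathrm{Sym}^2\Pi^*,\qquad \beta(\xi)=C(\xi,\cdot,\cdot)|_\Pi .
\]

\section{Singularities of parallel hypersurfaces}
\subsection{Fronts and generating families}
A {\it front} is a map germ $f:(\R^n,0)\to\R^{n+1}$ with a unit normal $\nu$ such that $(f,\nu)$ is an immersion. It is {\it simple} if, for some $\ell$, all fronts for which the $\ell$-jet of $(f,\nu)$ is close to the given one fall into finitely many $\A$-classes. Simplicity is an open condition. Each front is a parallel hypersurface, since $f-t\nu$ is an immersion for all but finitely many $t$. The correspondence $g\leftrightarrow(g^t,\n)$ shows that we get the same notion of simplicity by perturbing $g$.

We recall some facts from \cite[\S20]{AGV}. A germ $F(u,x)$, $x\in\R^{n+1}$, is a {\it Morse family} if $(F,F_u)$ is a submersion vanishing at the origin. The projection $f$ of $\Sigma=\{F=F_u=0\}$ to the $x$-space is then a front, with normal direction $F_x$. Two families are {\it equivalent} if they are related by diffeomorphisms $(u,x)\mapsto(\Psi(u,x),\psi(x))$, multiplication by units, and addition of non-degenerate quadratic forms in new variables. Equivalent families give $\A$-equivalent fronts. The converse holds when the regular points of the fronts are dense.

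We set $\varphi=F(\cdot,0)$ and
\[
Q=\E_u/\id{\varphi,\varphi_u},\qquad V=\sum_i\R\,F_{x_i}(\cdot,0)\subset Q,\qquad T=\E_\Sigma\Big/\sum_i(f^*\E_x)F_{x_i}.
\]
We write $c=\dim Q/V$ and $\tau=\dim T$. The family is $\K$-versal if and only if $c=0$. The algebra $Q$ is the local algebra of $f$. An equivalence preserves $Q$, and preserves $V$ up to multiplication by a unit.

If $\dim Q<\infty$, then $f$ has finite fibers, so its regular points are dense and the $\E_x$-module $T$ is an $\A$-invariant. In this case $T$ is finitely generated by the preparation theorem, so $\tau$ may be computed with Taylor series. The module $T$ is the normal space to the equivalence class of $F$, and a family with $\tau<\infty$ is finitely determined \cite{D1}.

\subsection{Augmented distance squared functions}
We consider $\Phi^t$ at $(p,x_0)$, where $x_0=g^t(p)$. The Jacobian matrix of $(\Phi^t,\Phi^t_u)$ with respect to $x$ has rows $-t\n,g_{u_1},\dots,g_{u_n}$. So $\Phi^t$ is a Morse family, $\Sigma$ is the graph of $g^t$, and $\Phi^t_x=-t\n$ on $\Sigma$. Hence:
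\begin{itemize}
\item $Q$ is the quotient of $\E_{U,p}$ by the components of $g^t-x_0$;
\item $V$ is spanned by the components of $\n$;
\item $T$ is the space of functions on $(U,p)$ modulo the normal components $(Y\circ g^t)\cdot\n$ of vector fields $Y$ on $(\R^{n+1},x_0)$.
\end{itemize}
On $\Sigma$ we have $\Phi^t_{uu}=t\,\mathrm{II}-\mathrm{I}$, where $\mathrm{I}$ and $\mathrm{II}$ are the fundamental forms. Thus the distance squared function $\varphi=\Phi^t(\cdot,x_0)$ has corank $\dim\Pi$.

\subsection{Normal forms}
A function in $\m^2$ is {\it simple} if it is non-degenerate or is stably $\K$-equivalent to one of the following germs $\varphi_X$. We count the zero function on $\R^0$ as non-degenerate.
\[
\begin{array}{l|l|l}
X&\varphi_X&\text{weights }d_i\\ \hline
A_k\ (k\ge2)&u^{k+1}&2,3,\dots,k+1\\
D_k^\pm\ (k\ge4)&u_1^2u_2\pm u_2^{k-1}&2,4,\dots,2k-2\text{ and }k\\
E_6&u_1^3+u_2^4&2,5,6,8,9,12\\
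E_7&u_1^3+u_1u_2^3&2,6,8,10,12,14,18\\
E_8&u_1^3+u_2^5&2,8,12,14,18,20,24,30
\end{array}
\]
We order the weights as $d_1\le\dots\le d_\mu$, where $\mu=\dim Q$. We weight $u$ so that $\varphi_X$ has weight $d_\mu$, and take a monomial basis $e_1,\dots,e_\mu$ of $Q$ with $e_i$ of weight $d_\mu-d_i$. Then $e_1$ spans the socle of $Q$, which is contained in every non-zero ideal. The versal unfolding
\[
P(u,\lambda)=\varphi_X(u)+\sum\lambda_ie_i(u)
\]
is weighted homogeneous when $\lambda_i$ has weight $d_i$. For $A_k$ we have $e_i=u^{k-i}$.

Let $Z=\R^\mu\times\R^m$, $m\ge0$, have coordinates $(\lambda,w)$. For a submanifold germ $(M,0)\subset Z$ of dimension $n+1$, we write $P|_M$ for the family $P(u,\lambda)$ with parameter $(\lambda,w)\in M$. We name its front as follows.
\begin{itemize}
\item The stable front $X$: here $M=Z$.
\item $X[h]$, for $\mu\ge3$ and $h\in\m^2$: here $M=\{\lambda_1=h(w)\}$.
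\item $A_k^j[\varepsilon,q]$, for $X=A_k$ with $k\ge4$: here $M=\{\lambda_2=\varepsilon\lambda_1^j+q(w)\}$. The quadratic form $q$ is non-degenerate, $\varepsilon=\pm1$, $j\ge2$, and $j\le k/2+1$ if $k$ is even.
\end{itemize}

\subsection{Main theorems}
\begin{theorem}\label{thm:versal}
The unfolding $\Phi^t$ $($resp.\ $\Phi)$ is $\K$-versal if and only if $V=Q$ $($resp.\ $V+\R1=Q)$. Moreover, the following hold.
\begin{enumerate}
\item[\rm(1)] If $\dim\Pi=1$ and $p$ has ridge order $r$, then $\varphi$ has type $A_{r+2}$. In this case $\Phi^t$ $($resp.\ $\Phi)$ is $\K$-versal if and only if $dK_0,\dots,dK_r$ $($resp.\ $dK_1,\dots,dK_r)$ are linearly independent at $p$.
\item[\rm(2)] At a hyperbolic or elliptic partial umbilic, $\varphi$ has type $D_4^+$ or $D_4^-$, respectively. In this case $\Phi^t$ $($resp.\ $\Phi)$ is $\K$-versal if and only if $\beta$ is surjective $($resp.\ surjective modulo $\mathrm{I}|_\Pi)$.
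\end{enumerate}
\end{theorem}

For $n=2$ we recover the versality statements of \cite[Theorem 3.4]{FH}. The assertion on $\Phi^t$ in (1) can also be deduced from \cite{SUY}.

\begin{theorem}\label{thm:list}
Let $n\ge2$. A singular germ of a parallel hypersurface, or of any front in $\R^{n+1}$, is simple if and only if it is $\A$-equivalent to a stable front $X$, to $X[h]$ with $h$ simple, or to $A_k^j[\varepsilon,q]$.
\end{theorem}

At multiple principal curvatures we need one more function. Suppose that $\varphi$ has type $X$ and that $V\ne Q=V+\R e$ for a function $e$ on $(U,p)$. Let $W$ be the set of $(u,x,s)$ near $(p,x_0,0)$ such that $\Phi^t(\cdot,x)+se$ vanishes at $u$ and has type $X$ there. We shall see that $W$ is a manifold of dimension $n+2-\mu$. We set $h_e=s|_W$. If $\Phi$ is $\K$-versal, we may take $e=1$. Then $W$ consists of the spheres having contact of type $X$ with $g$, and $h_e$ is, up to a unit, their signed radius minus $t$.

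\begin{theorem}\label{thm:criteria}
The germ of $g^t$ at $p$ is simple exactly in the following cases.
\begin{enumerate}
\item[\rm(1)] $\dim\Pi=1$, the ridge order $r$ of $p$ is finite, and one of the following holds.
\begin{enumerate}
\item[\rm(a)] $dK_0,\dots,dK_r$ are linearly independent at $p$. Then $g^t$ is the stable front $A_{r+2}$.
\item[\rm(b)] $r\ge1$, $(R_{r-1})$ holds and $h_{r-1}$ is simple. Then $g^t$ is $A_{r+2}[h_{r-1}]$.
\item[\rm(c)] $r\ge2$, $(R_{r-2})$ holds, the Hessian $q$ of $h_{r-2}$ is non-degenerate, and $\tau<\infty$. Then $g^t$ is $A_{r+2}^\tau[\varepsilon,q]$ for some $\varepsilon$. For even $r$ the condition $\tau<\infty$ follows from the others.
\end{enumerate}
\item[\rm(2)] $\dim\Pi=2$, $\varphi$ has type $X=D_k^\pm$, $E_6$, $E_7$ or $E_8$, and one of the following holds.
\begin{enumerate}
\item[\rm(a)] $V=Q$. Then $g^t$ is the stable front $X$.
\item[\rm(b)] $V\ne Q=V+\R\Delta$, and $h_e$ is simple for one, hence every, $e\notin V$. Then $g^t$ is $X[h_e]$ or $X[-h_e]$.
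\end{enumerate}
\end{enumerate}
The normal forms in {\rm(1b)} and {\rm(2b)} remain valid when $h_{r-1}$ or $h_e$ is not simple.
\end{theorem}

Theorem~\ref{thm:list} is proved in Section~\ref{sec:class}, and Theorems~\ref{thm:versal} and~\ref{thm:criteria} in Section~\ref{sec:proof}. We first apply them to surfaces. By {\it the front of} $G(u,w)$ we mean the front of the family $G+yu+z$, that is,
\[
(u,w)\mapsto(w,y,z)=(w,\,-G_u,\,uG_u-G).
\]

\begin{theorem}\label{thm:surface}
Let $n=2$. The germ of $g^t$ at $p$ is simple exactly in the following cases.
\begin{enumerate}
\item[\rm(1)] $p$ is neither a ridge point nor an umbilic. Then $g^t$ is a cuspidal edge.
\item[\rm(2)] $p$ has ridge order one, and along the ridge line, with a regular parameter $w$,
\[
\frac{\kappa-\kappa(p)}{\vv_1^2\kappa(p)}=\pm aw^j+\cdots,\qquad a>0,\quad 1\le j<\infty .
\]
Then $g^t$ is the front of $u^4\pm w^ju^2$.
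\item[\rm(3)] $p$ has ridge order two and is not sub-parabolic. Then $g^t$ is a cuspidal butterfly, the front of $u^5+wu^2$.
\item[\rm(4)] $p$ has ridge order two, is sub-parabolic, and is a non-singular point of the ridge line. Set
\[
\sigma=3(\vv_2^2\kappa)(\vv_1^3\kappa)^2-6(\vv_2\vv_1^2\kappa)(\vv_2\vv_1\kappa)(\vv_1^3\kappa)+2(\vv_1^4\kappa)(\vv_2\vv_1\kappa)^2 .
\]
Then $g^t$ is the front of $u^5+wu^3+w^2u^2$ if $\sigma(p)\ne0$, and of $u^5+wu^3$ if $\sigma(p)=0$.
\item[\rm(5)] $p$ is a hyperbolic or elliptic umbilic. Then $g^t$ is $D_4^+[0]$ or $D_4^-[0]$, respectively.
\end{enumerate}
These germs are pairwise inequivalent, except that the sign in {\rm(2)} is irrelevant for odd $j$.
\end{theorem}

\begin{proof}
In Theorem~\ref{thm:criteria}~(1) the $r+1$ covectors $dK_j(p)$ satisfy at most one relation, so $r\le2$. Note that $dK_j(\vv_1)=0$ at $p$ for $j<r$, while $dK_r(\vv_1)\ne0$. For $r=0$ we get (1). For $r=1$ we are in case (1a) if $dK_0(p)\ne0$, which means $j=1$, and $(R_0)$ holds otherwise. This gives (2).

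Let $r=2$. If $dK_0(p)\ne0$, then $(R_1)$ holds and we get (3). If $dK_0(p)=dK_1(p)=0$, the germ is not simple. If $dK_0(p)=0\ne dK_1(p)$, then $(R_0)$ holds and $W_0$ is a point. So $g^t$ is $A_4^\tau[\varepsilon,0]$ with $\tau=2$ or $3$. The change $u\mapsto-u$ reverses $\varepsilon$, and for $\tau=3$ the term $\varepsilon\lambda_1^3$ can be dropped (Proposition~\ref{prop:II}). These are the two germs in (4).

At an umbilic, $c\le1$ forces $\mu\le4$, so $X=D_4^\pm$. Conversely, for this type $c=1$, $V+\m^2=Q$ and $\m^2$ is the socle. This gives (5). All the germs are distinguished by $Q$, by $\tau$ (which is $j-1$ in (2) and $1$ in (3)), and by whether the singular point is isolated. For odd $j$, the change $w\mapsto-w$ reverses the sign in (2).

It remains to show that, in (4), $\tau=2$ if and only if $\sigma(p)\ne0$. We take Euclidean coordinates $(w,y,z)$ centered at $x_0$, with axes along $dg(\vv_2)$, $dg(\vv_1)$, $\n$ at $p$. We regard them as functions on $U$ through $g^t$. Write $\n=(n_1,n_2,n_3)$ and $dg(\vv_1)=(\xi_1,\xi_2,\xi_3)$, and set $u=n_2/n_3$. Then $(u,w)$ are coordinates on $(U,p)$, and $\partial_u,\partial_w$ are parallel to $\vv_1,\vv_2$ at $p$. Since $\n\cdot dg^t=0$, the function $G=-z-uy$ satisfies $G_u=-y$. Thus $g^t$ is the front of $G$. By \eqref{eq:dgt},
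\begin{gather*}
\vv_1u=-\kappa(\xi_2-u\xi_3)/n_3,\qquad \vv_1w=(1-t\kappa)\xi_1,\\
(1-t\kappa)(\xi_2+G_{uw}\xi_1)=-G_{uu}\,\vv_1u .
\end{gather*}
Here $\xi_1,\xi_3,G_{uw}\in\m$, and $\xi_2-1$, $n_3-1$, $K_0\in\m^2$.

We give $u,w$ the weights $1,2$. Then $K_0$ has weight at least $3$. The formulas above show that $\vv_1+\kappa(p)\partial_u$ raises weights by at least one, and that
\[
K_j=-\kappa(p)^2(-\kappa(p))^j\,\partial_u^{j+2}G+(\text{weight}\ge5-j).
\]
The error terms do not affect the five derivatives in $\sigma(p)$. Also, $\sigma$ is homogeneous in each of $\kappa,\vv_1,\vv_2$. So, up to a non-zero factor, we may compute $\sigma(p)$ with $G_{uu},\partial_u,\partial_w$ in their place. We subtract $G(0,w)+uG_u(0,w)$ from $G$, which is a change of $y$ and $z$, and rescale $G$ and $w$. We obtain
\[
G=u^5+wu^3+G_6+(\text{weight}\ge7),\qquad G_6=\alpha_1u^6+\alpha_2wu^4+\alpha_3w^2u^2,
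\]
and the expression for $\sigma(p)$ becomes $17280(3\alpha_1-6\alpha_2+10\alpha_3)$.

Now $T$ is the quotient of $\R[[u,w]]$ by $L=\R[[w,y,z]]\{1,u,G_w\}$. There are $16$ monomials in $u,w$ of weight at most $6$. Modulo weight $7$, the space $L$ is spanned by the $14$ elements
\[
1,\ u,\ w,\ wu,\ G_w,\ w^2,\ y,\ w^2u,\ uy,\ z,\ wG_w,\ w^3,\ wy,\ uz .
\]
The initial forms of $y,z,G_w$ are $-5u^4-3wu^2$, $4u^5+2wu^3$, $u^3$. The initial forms of the $14$ elements satisfy exactly one relation, and it lifts to
\[
5z+4uy+2wG_w=uG_u+2wG_w-5G=G_6+(\text{weight}\ge7).
\]
For $G=u^5+wu^3$ we have $\tau=3=16-13$ by Proposition~\ref{prop:II}, so $L$ contains everything of weight at least $7$. By successive approximation the same holds for our $G$. Therefore $\tau=3$ if and only if $G_6$ lies in the span of $w^3$, $5wu^4+3w^2u^2$ and $4u^6+2wu^4$. This means $3\alpha_1-6\alpha_2+10\alpha_3=0$.
\end{proof}

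\begin{remark}
For $n\ge3$, Theorem~\ref{thm:criteria} leaves a sign undetermined in (1c) and (2b). It can be found by carrying out the reductions below. We do not claim that different signs always give inequivalent germs.
\end{remark}

\section{Criteria for simple fronts}\label{sec:class}
\subsection{Sections of a versal unfolding}
Let $F$ be a Morse family for which $\varphi$ has type $X$. By versality, $F$ is equivalent to $P(u,\gamma(x))$ for some germ $\gamma$. We identify $Q$ with the $\lambda$-space by the basis $e_i$, so that $V$ is the image of $d\gamma(0)$. We take $\mu-c$ components of $\gamma$ with independent differentials, call them $\lambda'$, and complete them to coordinates $(\lambda',w)$. Then $F$ is equivalent to $P|_M$, where $m=n+1-\mu+c$ and $M=\{H=0\}$ is given by $c$ equations
\begin{equation}\label{eq:H}
H_i=\lambda_i-\gamma_i(\lambda',w),\qquad \partial_w\gamma_i(0)=0 .
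\end{equation}
Such a family is a Morse family if and only if $V+\m^2=Q$. In particular, $c\le\mu-2$.

Suppose that $c=1$. We say that $M$ has {\it type} I if $H_{\lambda_1}(0)\ne0$, that is, if $V$ does not contain the socle. We say that $M$ has {\it type} II if $X=A_k$, $H_{\lambda_1}(0)=0\ne H_{\lambda_2}(0)$, and $H(0,w)$ is non-degenerate. Since $V+\m^2=Q$, we have $\mu\ge3$ in type I and $k\ge4$ in type II.

The graded module $\R[u,\lambda]/\id{P_u}$ is free over $\R[\lambda]$ with basis $e_i$. So there are unique polynomial vector fields $\theta_1,\dots,\theta_\mu$ on $\R^\mu$ with
\[
\theta_jP\equiv d_\mu\,e_{\mu+1-j}P\pmod{\id{P_u}}.
\]
The field $\theta_j$ vanishes at $0$ and has weight $d_\mu-d_{\mu+1-j}=d_j-2$. Euler's identity gives $\theta_1=\sum d_i\lambda_i\partial_{\lambda_i}$. It also shows that, with products taken in $Q$,
\begin{equation}\label{eq:linear}
\text{the linear part of $\theta_j$ is}\quad e_{\mu+1-j}\cdot\sum_id_i\lambda_ie_i .
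\end{equation}

\begin{lemma}\label{lem:T}
The module $T$ of the germ of $P|_M$ at a point $(u_0,z)\in\Sigma$ is a quotient of
\[
N_z=\E_{M,z}^c\big/\id{\theta_jH,\ \partial_{w_a}H}.
\]
At the origin, $T$ and $N_0$ are isomorphic on the level of Taylor series.
\end{lemma}
\begin{proof}
We send a vector field $\xi$ of $Z$ along $M$ to the class of $\xi P$ in $T$. This map is onto by the preparation theorem, because the $e_i$ span $\R[u]/\id{P_u}$ for each $\lambda$. It kills the $\theta_j$, the $\partial_{w_a}$ and the fields tangent to $M$. For Taylor series at the origin these generate the kernel, by freeness and the definition of $\theta_j$. Finally, $\xi\mapsto\xi H$ identifies the fields along $M$, modulo tangent ones, with $\E_{M,z}^c$.
\end{proof}

\begin{lemma}\label{lem:trivial}
The flow of a field $\sum a_j(\lambda,w,s)\theta_j$ preserves the equivalence class of $P|_M$. In particular, let $H_s$, $0\le s\le1$, be equations of smooth hypersurfaces $M_s\ni0$. If $\partial_sH_s\in\id{H_s,\theta_jH_s}$ in the ring of germs in $(\lambda,w,s)$ at each $(0,0,s_0)$, then all $P|_{M_s}$ are equivalent.
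\end{lemma}
\begin{proof}
By definition, $\theta_j$ has a lift $\tilde\theta_j=\theta_j+\sum b_{ji}\partial_{u_i}$ with $\tilde\theta_jP\in\id P$. The $b_{ji}$ have positive weight, so they vanish at the origin. The flow of $\sum a_j\tilde\theta_j$ therefore fixes the origin and multiplies $P$ by a unit. For the second assertion, choose the $a_j$ with $\partial_sH_s+\sum a_j\theta_jH_s\in\id{H_s}$. The flow then carries the $H_s$ to positive multiples of each other.
\end{proof}

Changes of coordinates $(\lambda,w)\mapsto(\lambda,w'(\lambda,w))$ also preserve the class of $P|_M$. So do the scalings $\lambda_i\mapsto a(w)^{d_i}\lambda_i$ with $a(0)\ne0$.

\begin{lemma}\label{lem:moduli}
Let $M_s=\{H_s=0\}\ni0$ be a deformation of $M$ with finitely many parameters $s_i$, and fix an integer $J$. If the front of $P|_M$ is simple, then there are arbitrarily small $s$ such that, on $M_s$ and for every $i$,
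\begin{equation}\label{eq:moduli}
\partial H_s/\partial s_i\in\id{\theta_jH_s}+\m\id{\partial_{w_a}H_s}+\m^J\E^c .
\end{equation}
\end{lemma}
\begin{proof}
We parametrize $M_s$ by $\iota_s(x)$ with $\iota_s(0)=0$. Let $F_s(u,x)=P(u,\iota_s(x))$, and let $f_s:(\R^n,0)\to(\R^{n+1},0)$ be its front. Take $\ell\ge\mu J$. The $\A$-orbits of $\ell$-jets are locally closed submanifolds, and finitely many of them contain $j^\ell f_s$ for all small $s$. So $j^\ell f_s$ stays in one orbit on some open set of parameters, as close to $0$ as we like. There, with a dot for $\partial/\partial s_i$,
\[
\dot f=df(\zeta)+\eta\circ f\pmod{\m^{\ell+1}}
\]
for some vector fields $\zeta,\eta$ with $\eta(0)=0$. On $\Sigma$ we have $F_x\cdot df=0$ and $F_x\cdot\dot f=-\dot F$. Hence $\dot F+\eta F\in\m_\Sigma^{\ell+1}\subset\m_x^J\E_\Sigma$.

Now $\dot F+\eta F=\xi P$ for the field $\xi=\dot\iota+d\iota(\eta)$ along $M_s$. By freeness, the $\lambda$-part of $\xi$ is a combination of the $\theta_j$ modulo $\m^J$. Its $w$-part vanishes at $0$. Since $\xi H_s=-\dot H_s$ on $M_s$, we obtain \eqref{eq:moduli}.
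\end{proof}

\subsection{Reduction to normal forms}
\begin{proposition}\label{prop:I}
Let $M=\{\lambda_1=\gamma(\lambda',w)\}$ have type {\rm I}, and set $h(w)=\gamma(0,w)$. Then the front of $P|_M$ is $X[h]$, and $T\cong\R[[w]]/\id{h,h_w}$ on the level of Taylor series. The function $h$ may be multiplied by any positive function.
\end{proposition}
\begin{proof}
Let $H$ be any function, possibly with parameters, such that $H_{\lambda_1}(0)\ne0$. The linear form $\omega=d_\lambda H(0)$ on $Q$ is non-zero on the socle, so the pairing $(a,b)\mapsto\omega(ab)$ is non-degenerate. By \eqref{eq:linear} and Nakayama's lemma,
\begin{equation}\label{eq:ideal}
\id{\theta_1H,\dots,\theta_\mu H}=\id{\lambda_1,\dots,\lambda_\mu}.
\end{equation}
Hence Lemma~\ref{lem:trivial} applies to $H_s=\lambda_1-h-s(\gamma-h)$. Lemma~\ref{lem:T} gives $T$, and a scaling gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:II}
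Let $M=\{\lambda_2=\gamma(\lambda',w)\}$ have type {\rm II}, and let $q$ be the quadratic part of $\gamma(0,w)$.
\begin{enumerate}
\item[\rm(1)] If $\tau<\infty$, the front is $A_k^\tau[\varepsilon,q]$ for some $\varepsilon$. The front $A_k^j[\varepsilon,q]$ has $\tau=j$.
\item[\rm(2)] If $k$ is even, then $\tau\le k/2+1$. For $j=k/2+1$ the term $\varepsilon\lambda_1^j$ can be dropped.
\item[\rm(3)] If $\tau=\infty$, the front is not simple.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\F^a\subset\E_\lambda$ be the ideal of germs of weight at least $a$. By the Morse lemma with parameters, we may assume that $M=\{H(\lambda)=q(w)\}$ with $H\in\lambda_2+\F^4$. A positive factor of $H$ can be absorbed by rescaling $w$. So we work with $H$ alone, and $\tau$ is the colength of the ideal $I(H)=\id{H,\theta_1H,\dots,\theta_kH}$.

By \eqref{eq:linear}, the linear part of $\theta_i\lambda_2$ is $d_{i+1}\lambda_{i+1}$ for $i<k$. Thus $\lambda_1,\theta_1\lambda_2,\dots,\theta_{k-1}\lambda_2$ are homogeneous coordinates. Likewise $\lambda_1,\theta_1H,\dots,\theta_{k-1}H$ are coordinates, and they define the same filtration $\F^a$. In particular, also when $H$ depends on parameters,
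\begin{equation}\label{eq:filt}
\F^a\subset\id{\theta_1H,\dots,\theta_{k-1}H,\ \lambda_1^{\lceil a/2\rceil}}.
\end{equation}
The polynomial $\theta_k\lambda_2$ has weight $k+2$. Modulo $\theta_1\lambda_2,\dots,\theta_{k-1}\lambda_2$, it is zero for odd $k$, and equals $c_k\lambda_1^{k/2+1}$ for even $k$.

We claim that $c_k\ne0$. Otherwise all $\theta_i\lambda_2$ vanish at some $\lambda\ne0$. For this $\lambda$, consider the linear form on $\R[u]$ which gives the coefficient of $u^{k-2}$ in the remainder modulo $P_u$. It vanishes on $\id{P,P_u}$, that is, on all multiples of the monic greatest common divisor $D$ of $P$ and $P_u$. Hence $\deg D\ge k-1$. Since $P$ has no $u^k$ term, $\deg D=k$ would give $\lambda=0$. So $P=(u-a)^i(u-b)^{i'}$ with $a\ne b$ and $ia+i'b=0$. The coefficient of $u^{k-2}$ in $D$ is then $a+b$, and it must vanish. Thus $i=i'$ and $k$ is odd, a contradiction.

Now suppose that $H\in\lambda_2+\F^a$ with $a\ge4$. We write the weight $a$ part of $H$ as $\xi\lambda_2-\alpha\lambda_1^{a/2}$. Here $\xi=\sum_{i<k}a_i\theta_i$ has weight $a-3>0$, and $\alpha=0$ if $a$ is odd. The time one flow of $-\xi$ brings $H$ into $\lambda_2-\alpha\lambda_1^{a/2}+\F^{a+1}$. We repeat this step as long as $\alpha=0$, but for even $k$ we stop on reaching $a=k+2$. There are three outcomes.

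(i) We reach $H=\lambda_2-\alpha\lambda_1^j+R$ with $\alpha\ne0$ and $R\in\F^{2j+1}$. For $H_s=\lambda_2-\alpha\lambda_1^j+sR$ we have
\[
3H_s-\theta_1H_s\in(2j-3)\alpha\lambda_1^j+\F^{2j+1}.
\]
By \eqref{eq:filt}, $I(H_s)$ contains $\lambda_1^j$, and hence $\F^{2j}$. Lemma~\ref{lem:trivial} removes $R$, and a scaling makes $\alpha=\pm1$.

(ii) $k$ is even and we reach $H\in\lambda_2+\F^{2j}$ with $j=k/2+1$. For each such $H$, the function $\theta_kH$ is a unit times $\lambda_1^j$ modulo the other $\theta_iH$, by the claim and \eqref{eq:filt}. So again $\F^{2j}\subset I(H)$. By Lemma~\ref{lem:trivial}, all members of $\lambda_2+\F^{2j}$ give equivalent families.

(iii) $k$ is odd and the process never stops.

Whenever $H\in\lambda_2+\F^{2j}$, with $j\le k/2+1$ for even $k$, the ideal $I(H)+\F^{2j}=I(\lambda_2)+\F^{2j}$ has colength $j$. Hence $\tau=j$ in (i) and (ii), and $\tau=\infty$ in (iii). In case (iii), we may bring $H$ into $\lambda_2+\F^{2j+1}$ and add a small multiple of $\lambda_1^j$. This gives arbitrarily close fronts with $\tau=j$, for every $j\ge2$.
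\end{proof}

\subsection{Fronts which are not simple}
\begin{proposition}\label{prop:nonsimple}
If a singular front is simple, then $\varphi$ is simple. Moreover, either $c=0$, or $M$ has type {\rm I} with $h$ simple, or $M$ has type {\rm II} with $\tau<\infty$.
\end{proposition}
\begin{proof}
A function $\psi\in\m^2$ which is not simple either has infinite codimension or is adjacent to one of the parabolic families $P_8$, $X_9$, $J_{10}$ \cite[\S15]{AGV}. The complex contact class of an isolated singularity is determined by its algebra $\E/\id{\psi,\partial\psi}$ \cite{MY}. So small perturbations of $\psi$ in $\m^2$ give infinitely many non-isomorphic finite dimensional algebras of this kind. For $\psi=\varphi$ this algebra is $Q$. For $\psi=h$ in type I it is $\E_x/\mathrm{Ann}\,T$. Both are $\A$-invariants, so $\varphi$ and $h$ must be simple.

By Proposition~\ref{prop:II}~(3), three cases remain to be excluded. In each we find a deformation for which \eqref{eq:moduli}, with large $J$, fails for all small $s$. Since simplicity is open, we may first perturb $M$.

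{\it Case} 1: $c\ge2$. We use the coordinates $(\lambda',w)$ on $M$ and set $\mathfrak b=\id{\lambda'}+\id{w}^2$. We add to each $\gamma_i$ in \eqref{eq:H} arbitrary linear forms in $\lambda'$ and quadratic forms in $w$. The left sides of \eqref{eq:moduli} then span $(\mathfrak b/\m\mathfrak b)^c$.

On $M_s$ all $\lambda_i$ lie in $\mathfrak b$, and so do the components of $\theta_jH_s$. The components of $\partial_{w_a}H_s$ lie in $\m$. Modulo $\m\mathfrak b$, the right side of \eqref{eq:moduli} is therefore spanned over $\R$ by the $\theta_jH_s$ and the $w_b\partial_{w_a}H_s$. Hence
\[
c(\mu-c)+c\,\frac{m(m+1)}2\le\mu+m^2 .
\]
But $2\le c\le\mu-2$ gives $c(\mu-c)\ge\mu$, with equality only for $c=2$, $\mu=4$. The second term on the left is at least $m^2+m$. So $c=2$, $\mu=4$ and $m=0$. This means $n=1$, which we have excluded.

{\it Case} 2: $c=1$, $H_{\lambda_1}(0)=0$, and either $X\ne A_k$ or $H_{\lambda_2}(0)=0$. We perturb $H(0,w)$ to be non-degenerate. The Morse lemma with parameters gives $H=H^0(\lambda)+q(w)$, with the same linear part. Thus $H^0$ has weight at least $4$. We deform $H^0$ only and put $w=0$ in \eqref{eq:moduli}. Its right side becomes $\id{H_s^0,\theta_jH_s^0}+\m^J$.

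For $A_k$ we vary the coefficients of $\lambda_1^2$ and $\lambda_3$, and for $D_k^\pm$ those of $\lambda_1^2$ and $\lambda_2$. These monomials have weight $4$. The right side contributes only one dimension in weight $4$, namely the multiples of the weight $4$ part of $H_s^0$.

For $E_k$ we vary the coefficients of $\lambda_1^2$, $\lambda_2$ and $\lambda_3$. None of these monomials occurs in an element of $\m\id{H^0_s,\theta_jH^0_s}$. None occurs in $\theta_jH_s^0$ for $j\ge2$, because this function has weight greater than $4$ and its linear part has weight at least $2d_2-2>d_3$. So only $H_s^0$ and $\theta_1H_s^0$ contribute, and they cannot span three dimensions.

{\it Case} 3: $c=1$, $X=A_k$, $H_{\lambda_1}(0)=0$, and $H(0,w)$ is degenerate. We perturb $H(0,w)$ to have corank one, and split $H=H^0(\lambda,w_1)+q(w_2,\dots,w_m)$. We give $w_1$ the weight $1$. Then $H^0$ has weight at least $3$. We vary the coefficients of the three monomials $\lambda_2$, $\lambda_1w_1$, $w_1^3$ of weight $3$, and put $w_2=\dots=w_m=0$ in \eqref{eq:moduli}. In weight $3$ only $H_s^0$, $\theta_1H_s^0$ and $w_1\partial_{w_1}H_s^0$ contribute. Their weight $3$ parts are linearly dependent by Euler's identity, so \eqref{eq:moduli} fails.
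\end{proof}

\subsection{Simplicity of the normal forms}
\begin{proof}[Proof of Theorem~$\ref{thm:list}$]
By Propositions~\ref{prop:I} through~\ref{prop:nonsimple}, every simple singular front is in the list. Conversely, let $P|_M$ be one of the listed families.

Every deformation $F_s$ of $P|_M$ with finitely many parameters is equivalent to $P|_{M_s}$ for a deformation $M_s=\{H_s=0\}$ of $M$. To see this, extend $F_s-F_0$ from $M$ to $Z$ and add it to $P$. This gives a deformation of the versal family $P$, which is trivial. We show that, for small $s$, the germs of $P|_{M_s}$ at points $(u_0,z)\in\Sigma$ near the origin belong to a finite list which depends only on $M$. Write $z=(\lambda,w)$. The versal germs are regular or are stable fronts of types $A,D,E$ with Milnor number at most $\mu$. So we consider only non-versal germs. There are none if $M=Z$.

Let $M$ define $X[h]$. By \eqref{eq:ideal} and Lemma~\ref{lem:T}, a non-versal germ has $\lambda=0$. By Proposition~\ref{prop:I} it is $X[h']$, where $h'$ is a singularity in a small deformation of $h$. Since $h$ is simple, there are finitely many such classes.

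Let $M$ define $A_k^j[\varepsilon,q]$. The equations $\partial_wH_s=\theta_1H_s=\dots=\theta_{k-1}H_s=0$ define a smooth curve with parameter $\lambda_1$. For $s=0$, the restriction of $H_s$ to it is $(2j/3-1)\varepsilon\lambda_1^j$. For small $s$ this restriction has zeros of order at most $j$. By Lemma~\ref{lem:T}, every nearby germ has
\begin{equation}\label{eq:curv}
T\cong\R[y]/\id{y^i}\quad\text{for some }i\le j .
\end{equation}
Consider a non-versal germ, at which $P(\cdot,\lambda)$ has type $A_{k'}$. The space $T_zZ$ maps onto $Q=\R[u]/\id{(u-u_0)^{k'}}$, but the hyperplane $T_zM_s$ does not. So $c=1$, and $T_zM_s$ contains the kernel of this map. Thus the form $\omega=d_\lambda H_s(z)$, defined on polynomials of degree less than $k$, vanishes on those divisible by $(u-u_0)^{k'}$. By continuity $\omega((u-u_0)^{k-2})\ne0$, so $k'\ge k-1$.

If $k'=k-1$, then $(u-u_0)^{k-2}$ spans the socle, and the germ has type I. If $k'=k$, then $\lambda=0$, and the germ has type I or II. By \eqref{eq:curv}, in type I the function $h$ has corank at most one and Milnor number at most $j$, and in type II we have $\tau\le j$. Again there are finitely many classes.

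All families in these finite lists have $\tau<\infty$, so they are $\ell$-determined for a common $\ell\ge1$. We write the given front as $g^t$, and apply the above to the deformation of $\Phi^t$ obtained by adding to $g$ all polynomial maps of degree at most $\ell$. A hypersurface whose $\ell$-jet is close to that of $g$ has the same $\ell$-jet as a member of this deformation. The two distance squared families then have the same $\ell$-jet, so they are equivalent. Hence $g^t$ is simple.
\end{proof}

\section{Singularities of $\varphi$ and the geometric criteria}\label{sec:proof}
We now express the conditions of Section~\ref{sec:class} in terms of $g$.

\begin{lemma}\label{lem:K}
Let $\dim\Pi=1$, and let $F(u,x)$ be a family equivalent to $\Phi^t$ with one variable $u$. Identify $(U,p)$ with $\Sigma$, and set $\delta_j=\partial_u^{j+2}F|_\Sigma$. There are units $a,b$ such that
\begin{equation}\label{eq:K}
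K_j\equiv b\,a^j\delta_j\pmod{\id{\delta_0,\dots,\delta_{j-1}}}\qquad(j\ge0).
\end{equation}
Suppose that $p$ has ridge order $r$. Then $c$ is the number of independent linear relations among $dK_0,\dots,dK_r$ at $p$. For $0\le j\le r$, we have $V+\m^{j+2}=Q$ if and only if $dK_0,\dots,dK_{j-1}$ are linearly independent at $p$.
\end{lemma}
\begin{proof}
By \eqref{eq:dgt}, the maximal minors of $dg^t$ generate $\id{K_0}$. This is the Fitting ideal of the module of $1$-forms on $\Sigma$ modulo the $dx_i$. That module is $\E_\Sigma\,du/\id{F_{uu}\,du}$, so $K_0=b\delta_0$ for a unit $b$. Since $dg^t(\vv)=-tK_0\,dg(\vv)$, we have $\vv x_i\in\id{\delta_0}$. Hence $a=\vv u$ is a unit, and $\vv\delta_j\equiv a\delta_{j+1}$ modulo $\id{\delta_0}$. Induction gives \eqref{eq:K}.

If $p$ has ridge order $r$, it follows that $Q=\R[u]/\id{u^k}$ with $k=r+2$. The covectors $dK_j(p)$ and $d\delta_j(p)$, $j\le r$, are related by an invertible triangular matrix. As $dF$ and $dF_u$ are independent and define $T_p\Sigma$, a relation $\sum_{j=0}^r c_{j+2}\,d\delta_j=0$ extends uniquely to a relation $\sum_{i=0}^kc_i\,d(\partial_u^iF)=0$ at the origin of the $(u,x)$-space. The $du$-component says that $c_k=0$. The $dx$-components say that the linear form $\sum_{i<k}c_i\partial_u^i|_{u=0}$ on $Q$ vanishes on $V$. This form also vanishes on $\m^{j+2}$ exactly when the relation involves only $d\delta_0,\dots,d\delta_{j-1}$.
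\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:versal}$]
The first assertion is the infinitesimal criterion for versality, since $\Phi_{t'}=t\ne0$ at $t'=t$.

(1) The assertions on $\varphi$ and $\Phi^t$ follow from Lemma~\ref{lem:K}. The unfolding $\Phi$ is a Morse family for the front $(u,t')\mapsto(g^{t'}(u),t')$. The proof of the lemma applies to it, with $K_0$ replaced by $\kappa-1/t'$ and the other $K_j$ unchanged. Only the differential of $\kappa-1/t'$ involves $dt'$, so it enters no relation.

(2) In the Monge form \eqref{eq:monge} we have
\[
\varphi=\tfrac12\sum(tk_i-1)u_i^2+\tfrac t6C(u,u,u)+\cdots .
\]
After the non-degenerate part is split off, the cubic part is $\frac t6C|_\Pi$. So $\varphi$ has type $D_4^\pm$, and $\m^3=0$ in $Q$. The relations $\varphi_{u_i}=0$ show that $\m^2=\mathrm{Sym}^2\Pi^*/\beta(\Pi)$, and that $u_i$ is a non-zero multiple of $\beta(\partial_{u_i})$ in $Q$ for $i\ge3$. The space $V$ is spanned by $u_1,\dots,u_n$ and $f-t$, and $f=(u_1^2+u_2^2)/(2t)$ in $Q$. Both criteria follow.
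\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:criteria}$]
If $\dim\Pi\ge3$, then $\varphi$ is not simple. By \eqref{eq:K}, the same holds if $\dim\Pi=1$ and the ridge order is infinite. By Section~\ref{sec:class}, it remains to recognize the cases in Proposition~\ref{prop:nonsimple}. The case $c=0$ gives (1a) and (2a).

(1) Let $k=r+2$ and $\rho\in\{1,2\}$. By Lemma~\ref{lem:K}, the condition $(R_{r-\rho})$ holds if and only if $c=1$ and $\rho$ is the least index with $H_{\lambda_\rho}(0)\ne0$. We then write $M=\{\lambda_\rho=\gamma(\lambda',w)\}$, where $m=n-r$, and apply Lemma~\ref{lem:K} to $F=P|_M$. We have
\[
\partial_u^kP=(k+1)!\,u,\qquad \partial_u^{k-i}P\equiv(k-i)!\,\lambda_i\pmod{u\m}\quad(1\le i\le k).
\]
We restrict all functions to $W=W_{r-\rho}$, and set $\delta=\delta_{r-\rho}=\partial_u^{k-\rho}P$. By \eqref{eq:K}, on $W$ we have $\partial_u^iP=0$ for $i<k-\rho$, and $\partial_u^iP\in\id\delta$ for $k-\rho\le i\le k$. Hence $u$ and all $\lambda_i$ lie in $\id\delta$, and $\lambda_i\in\m\delta$ for $i>\rho$. Since $\gamma_{\lambda_1}(0)=0$ when $\rho=2$, we obtain
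\[
\delta\equiv(k-\rho)!\,\lambda_\rho\equiv(k-\rho)!\,\gamma(0,w)\pmod{\m\delta}.
\]
So $\delta$ is a positive multiple of $\gamma(0,w)\in\m^2$. In particular $du=d\lambda=0$ on $T_pW$, and $w$ is a coordinate system on $W$. Moreover, $K_{r-\rho}=b\,a^{r-\rho}\delta$ on $W$, and $K_{r+1}(p)=(k+1)!\,b(p)a(p)^{r+1}$. Therefore
\[
h_{r-\rho}=(\text{a positive function})\cdot a(p)^{-\rho-1}\,\gamma(0,w).
\]
For $\rho=1$, Proposition~\ref{prop:I} now gives (1b). For $\rho=2$, we see that $M$ has type II if and only if $h_{r-2}$ is non-degenerate. The sign of $a(p)$ does not matter, because $u\mapsto-u$ takes $A_k^j[\varepsilon,q]$ to $A_k^j[-\varepsilon,-q]$. Proposition~\ref{prop:II} gives (1c).

(2) Here type II does not occur. The socle of $Q$ is spanned by the Hessian determinant of $\varphi$. In $Q$ this determinant equals $\det(t\,\mathrm{II}-\mathrm{I})$, which is a unit times $\Delta$. So type I means $V\ne Q=V+\R\Delta$.

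Whenever $V\ne Q=V+\R e$, the unfolding $\Phi^t+se$ is versal. It is thus equivalent to $P$ on $Z=\R^\mu\times\R^{n+2-\mu}$, and $\Phi^t$ becomes $P|_M$ with $M=\{s=0\}$. If $P(\cdot,\lambda)$ has a zero of type $X$, then $\R[u]/\id{P,P_u}$ has dimension $\mu$. Then $\theta_1$ vanishes at $\lambda$, so $\lambda=0$. Hence $W=\{u=0,\ \lambda=0\}$ is a manifold with coordinates $w$. In type I, the function $s$ is a unit times $\lambda_1-\gamma(\lambda',w)$. So $h_e$ is a unit times $\gamma(0,w)$, and Proposition~\ref{prop:I} gives (2b).

Proposition~\ref{prop:I} does not require $h$ to be simple, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} \textsc{V. I. Arnol'd}, Wave front evolution and equivariant Morse lemma, Comm. Pure Appl. Math. 29 (1976), 557--582.
\bibitem{AGV} \textsc{V. I. Arnol'd, S. M. Gusein-Zade and A. N. Varchenko}, Singularities of differentiable maps, Vol. I, Birkh\"auser, Boston, 1985.
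\bibitem{BO} \textsc{I. Breva Ribes and R. Oset Sinha}, Simplicity of augmentations of codimension 1 germs and by Morse functions, Mediterr. J. Math. 19 (2022).
\bibitem{B} \textsc{J. W. Bruce}, Wavefronts and parallels in Euclidean space, Math. Proc. Cambridge Philos. Soc. 93 (1983), 323--333.
\bibitem{D1} \textsc{J. Damon}, The unfolding and determinacy theorems for subgroups of $\A$ and $\K$, Mem. Amer. Math. Soc. 50 (1984), no. 306.
\bibitem{D2} \textsc{J. Damon}, $\A$-equivalence and the equivalence of sections of images and discriminants, Lecture Notes in Math. 1462, 93--121, Springer, Berlin, 1991.
\bibitem{FH} \textsc{T. Fukui and M. Hasegawa}, Singularities of parallel surfaces, Tohoku Math. J. 64 (2012), 387--408; arXiv:1203.3715.
\bibitem{GA} \textsc{V. Goryunov and S. Alsaeed}, Local invariants of framed fronts in 3-manifolds, Arnold Math. J. 1 (2015), 211--232.
\bibitem{H} \textsc{A. Hiramatsu}, Parallel surfaces of cuspidal cross caps, arXiv:2605.22224.
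\bibitem{MT} \textsc{W. L. Marar and F. Tari}, On the geometry of simple germs of co-rank 1 maps from $\R^3$ to $\R^3$, Math. Proc. Cambridge Philos. Soc. 119 (1996), 469--481.
\bibitem{MY} \textsc{J. N. Mather and S. S.-T. Yau}, Classification of isolated hypersurface singularities by their moduli algebras, Invent. Math. 69 (1982), 243--251.
\bibitem{MNO} \textsc{C. Mu\~noz-Cabello, J. J. Nu\~no-Ballesteros and R. Oset Sinha}, A proof of the Mond conjecture for wave fronts, arXiv:2407.16635.
\bibitem{PRST} \textsc{M. Pember, W. Rossman, K. Saji and K. Teramoto}, Characterizing singularities of a surface in Lie sphere geometry, arXiv:1703.04257.
\bibitem{P} \textsc{I. R. Porteous}, The normal singularities of a submanifold, J. Differential Geom. 5 (1971), 543--564.
\bibitem{S} \textsc{K. Saji}, Criteria for $D_4$ singularities of wave fronts, Tohoku Math. J. 63 (2011), 137--147.
\bibitem{SUY} \textsc{K. Saji, M. Umehara and K. Yamada}, $A_k$ singularities of wave fronts, Math. Proc. Cambridge Philos. Soc. 146 (2009), 731--746.
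\bibitem{T} \textsc{K. Teramoto}, Principal curvatures and parallel surfaces of wave fronts, arXiv:1612.00577.
\bibitem{Z} \textsc{V. M. Zakalyukin}, Reconstructions of fronts and caustics depending on a parameter and versality of mappings, J. Soviet Math. 27 (1984), 2713--2735.
\end{thebibliography}

\end{document}
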